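\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}
\title{The frequencies of Fourier knots of type $(1,1,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a knot with petal number $n$ is isotopic to a Fourier knot of type $(1,1,2)$ with frequencies at most $n^{Cn}$, and that this bound is optimal up to the constant $C$. We also prove that every knot has a parametrization of type $(1,1,2)$ whose first frequency is its bridge number.
\end{abstract}

\section{Introduction}

A Fourier knot of type $(i,j,k)$ is a smoothly embedded closed curve whose coordinates are sums of $i$, $j$ and $k$ terms $a\cos(\nu t+\psi)$. The integers $\nu\ge0$ are its frequencies. Knots of type $(1,1,1)$ are the Lissajous knots \cite{BHJS}, and their symmetries exclude many knot types. Lamm \cite{La} proved that every knot is of type $(1,1,k)$ for some $k$. Hoste \cite{H} obtained $k=2$ for torus knots, and Soret and Ville \cite{SV} obtained $k=2$ for all knots.

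The number of terms is thus as small as it can be, and the next question is how small the frequencies can be. The proof in \cite{SV} applies Kronecker's theorem at a generic value of a deformation parameter, so it gives no bound on the largest frequency. We know of no such bound in the literature. Moreover, the first frequency in \cite{SV} is an odd prime, whereas the evident obstruction is only that it must be at least the bridge number.

We treat both points with one family of curves. Let $p,q$ be positive integers, let $m\ge2$ be a power of two and let $0<\eps<1/2$. Put
\begin{equation}\label{family}
F(p,m,q,\eps):\ t\longmapsto\bigl(\cos pt,\ \ \sin mpt+\eps\sin(t+\phi),\ \ \cos(qt+\phi)\bigr),
\qquad \phi=\frac{\pi}{5p}.
\end{equation}
As in \cite{SV}, the coordinate with two terms is written second; a rotation moves it to the third place.

Recall that the petal number of a knot is the least number of loops in a projection with a single multiple point and no nested loops \cite{A}. For a nontrivial knot with crossing number $c$, it is at most $2c-1$ \cite{EHLN}.

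\begin{thm}\label{upper}
There is an absolute constant $C$ such that every nontrivial knot with petal number $n$ is isotopic to a curve $F(p,4,q,\eps)$ with
\[
p\le 18n\qquad\text{and}\qquad q\le n^{Cn}.
\]
In terms of the crossing number $c$, one has $p\le36c$ and $q\le c^{Cc}$.
\end{thm}

The bound $n^{Cn}$ cannot be improved, even with any other fixed number of terms.

\begin{thm}\label{lower}
For every $\ell$ there is a constant $C_\ell$ with the following property. For all large $n$, some knot with petal number at most $n$ is not isotopic to any Fourier knot with $\ell$ terms in total and frequencies at most $n^{n/C_\ell}$. For all large $c$, the same holds for some knot with crossing number $c$ and the bound $2^{c/C_\ell}$.
\end{thm}

Hence the least $Q$ such that all knots with at most $n$ petals are of type $(1,1,2)$ with frequencies at most $Q$ satisfies $\log Q=\Theta(n\log n)$. For the crossing number, a factor $\log c$ remains between the two exponents. We have not been able to remove it.

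\begin{thm}\label{bridge}
A knot is isotopic to some curve $F(p,m,q,\eps)$ if and only if $p$ is at least its bridge number.
\end{thm}

Boocher, Daigle, Hoste and Zheng \cite{BDHZ} found by computer that the two-bridge knots with at most $14$ crossings are of type $(1,1,k)$ with $k\le2$ and first frequency $2$. They asked whether $k$ and the first frequency can always be minimized simultaneously. Theorem~\ref{bridge} answers yes for every knot that is not Lissajous. It does not settle their question for Lissajous knots, and it comes with no bound on $m$ and $q$.

The plan of deforming a shadow and then choosing the height by Kronecker's theorem is that of \cite{SV}, who were inspired by Koseleff and Pecker \cite{KP}. The new point is that we deform a Lissajous curve traversed $p$ times. For $m=4$ the deformed shadow has about $4p^2$ nodes. To second order in $\eps$, however, their displacements lie in a cyclotomic field of degree only $16p$, where Kronecker's theorem can be made effective at the cost $p^{O(p)}$. In exchange, the crossings can no longer be chosen independently. The first order lets us assign a height to each strand, and the second order lets us switch this assignment off on one side of a line. We show that this is enough to draw every knot with $O(p)$ petals.

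Section 2 introduces the diagrams that we use, and Section 3 counts knots for Theorem~\ref{lower}. In Section 4 we compute the nodes of \eqref{family} and determine which knots its shadow carries. Section 5 contains two statements of linear independence, one qualitative and one arithmetic. The theorems are proved in Section 6.

\tableofcontents

\section{Terminology}

\subsection{Shadows and side views}

We use two projections of a curve $(x,y,z)$. The \emph{shadow} is the projection to the $(x,y)$-plane, and its double points are the \emph{nodes}. A knot is determined by its shadow and the order of the two heights $z$ at each node.

The \emph{side view} is the projection to the $(x,z)$-plane. At a crossing of the side view, the strand with the larger $y$ is \emph{in front}. Side views will usually show oriented long knots, closed through the point at infinity. A crossing is then \emph{ascending} if the strand traversed later is in front, and \emph{descending} otherwise. A strand is \emph{rightward} or \emph{leftward} if $x$ increases or decreases along it.

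\begin{lem}\label{layers}
Consider the side view of a tangle in a half-plane or a strip. Suppose that its arcs are oriented and totally ordered, that the greater arc is in front whenever two arcs cross, and that self-crossings are ascending. Then the tangle depends only on the endpoints of the arcs and on their order.
\end{lem}

\begin{proof}
Two such tangles can be parametrized with the same function $y$, strictly increasing as one runs through the arcs in order. The linear homotopy between them is an isotopy. The least arc may start at infinity and the greatest may end there; in that case let $y$ tend to $\mp\infty$.
\end{proof}

\subsection{Petal presentations}\label{petals}

Put each loop of a petal projection in a half-plane bounded by the $z$-axis \cite[\S3]{A}, and send one of the points on the axis to infinity. With $n=2k+1$ petals, the knot becomes a long knot made of successive arcs $A_0,\dots,A_{2k}$. These lie in half-planes that occur around the axis in the cyclic order
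\[
A_0,\ A_2,\ \dots,\ A_{2k},\ A_1,\ A_3,\ \dots,\ A_{2k-1}.
\]
Conversely, any such arrangement gives a petal projection with $2k+1$ petals. The following observation comes from \cite{A,EHLN}.

\begin{lem}\label{twopage}
Suppose that the side view of a long knot has both ends in $x>0$ and meets the line $x=0$ in $2k$ points. If its crossings are ascending in $x>0$ and descending in $x<0$, then its petal number is at most $2k+1$.
\end{lem}

\begin{proof}
By Lemma~\ref{layers} and its mirror image, we can put the $i$-th arc in the plane $y=ix$, on its own side of the axis.
\end{proof}

\subsection{Strip diagrams}

A \emph{strip diagram of width $N$} is a side view of a long knot, together with a vertical strip, such that:
\begin{enumerate}
\item both ends go to infinity on the left of the strip;
\item the diagram meets the strip in $N$ rightward and $N$ leftward strands, each running from one edge to the other;
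\item where a rightward and a leftward strand cross inside the strip, the leftward one is in front in the left half, and the rightward one is in front in the right half;
\item all other crossings are ascending.
\end{enumerate}
Number the $2N$ strands as they are traversed. The two edges and the middle line of the strip cut the plane into four pieces, and Lemma~\ref{layers} applies to each piece. So \emph{the knot is determined by the vertical orders of the $2N$ strands on these three lines.}

\begin{lem}\label{strip}
A knot with a petal projection with $2k+1$ petals has a strip diagram of width $3k$.
\end{lem}

\begin{proof}
Take $A_0,\dots,A_{2k}$ as in Subsection~\ref{petals}. Let $h_i\in(0,1)$ be the height at which $A_{i-1}$ meets $A_i$. Turn all the half-planes into $x<0$, keeping their cyclic order, and pull them apart into parallel half-planes $y=\mathrm{const}$, $x\le0$. After a half-turn about the $x$-axis if necessary, $A_0,A_2,\dots,A_{2k}$ lie at increasing levels $y<-1$, and $A_1,A_3,\dots,A_{2k-1}$ lie at increasing levels $y>1$. We keep all the arcs in $0<z<1$, with the two ends going to $x=-\infty$.

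The end of $A_{i-1}$ is joined to the start of $A_i$ by a path in $\{x\ge0,\ z=h_i\}$. The $h_i$ are distinct, so these paths can be chosen freely. We take them straight over $0\le x\le1$. In between, we let them follow the polygonal line
\begin{align*}
&(1,-4),\ (3,-4),\ (3,4),\ (1,4) &&\text{if $i$ is odd},\\
&(1,2),\ (2,2),\ (2,-2),\ (1,-2) &&\text{if $i$ is even}.
\end{align*}
In $x\ge1$ we now see four cables $E_1,E_2,E_3,E_4$ of $k$ strands each, in the planes $y=4,2,-2,-4$. The cables $E_1,E_3$ are leftward and $E_2,E_4$ are rightward.

Apply a shear $(x,y,z)\mapsto(x,y,z+f(x,y))$ with $f$ bounded and continuous. Take $f=10$ on $\{x\le1,\ y\ge1\}$ and $f=-10$ on $\{x\le1,\ y\le-1\}$. Take $f$ constant on each of the two segments parallel to the $y$-axis, and $f=f_a(x)$ along $E_a$. We require $f_1\ge f_2\ge f_3\ge f_4$ wherever these functions are defined, and
\[
f_1(1)=f_2(1),\qquad f_3(1)=f_4(1),\qquad f_2(2)=f_3(2),\qquad f_1(3)=f_4(3).
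\]
Except close to these four places, any two of the $f_a$ are to differ by more than $1$.

In the side view, the crossings in $x<1$ are ascending, since the even arcs no longer meet the odd ones. The remaining crossings form four groups:
\begin{itemize}
\item just right of $x=1$, $E_1$ is in front of $E_2$, and $E_3$ is in front of $E_4$;
\item just left of $x=2$, $E_2$ is in front of $E_3$;
\item just left of $x=3$, $E_1$ is in front of $E_4$.
\end{itemize}
The leftward strands are in front in the first two groups and in the last one. The rightward strands are in front in the third.

Now bend $E_1$ and $E_4$ downwards around the common end of $E_2$ and $E_3$, and bring them back to the left, below everything else. This planar isotopy turns the last group through a half-turn, so that its rightward strands are now in front. Place this group just left of $x=2$, and stretch the turning points of its strands beyond $x=1$ without creating crossings. We obtain a strip diagram for a strip from $x=1$ to slightly less than $x=2$. The strip contains $4k+2k$ strands.
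\end{proof}

\section{Fourier knots with bounded frequencies}

\subsection{Counting Fourier knots}

For Lissajous knots, a polynomial bound of the following kind is proved in \cite{BDHZ} by cutting the torus of phases into regions.

\begin{lem}\label{few}
For $Q\ge2$, the Fourier knots with $\ell$ terms in total and frequencies at most $Q$ represent at most $Q^{O_\ell(1)}$ knot types.
\end{lem}

\begin{proof}
There are $Q^{O_\ell(1)}$ ways to choose the frequencies and distribute them among the coordinates. Fix one. The curve then depends linearly on $2\ell$ real coefficients, and it is a polynomial of degree at most $Q$ in $(\cos t,\sin t)$.

The curve fails to be a smooth embedding if two distinct points of the circle have the same image, or if its derivative vanishes somewhere. So the bad coefficients form the projection of a subset of $\R^{2\ell+4}$ defined by $O(1)$ polynomials of degree at most $Q+1$. A cylindrical decomposition adapted to $s$ polynomials of degree at most $d$ in $k$ variables can be found with $(sd)^{2^{O(k)}}$ cells \cite[Chapters 5 and 11]{BPR}. Hence the good coefficients form a union of $Q^{O_\ell(1)}$ connected cells. The knot type is constant on each of them.
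\end{proof}

\subsection{Counting petal knots}

An exponential lower bound for the number of knots with $n$ petals is given in \cite{EHLN}, but we need a superexponential one. Such bounds are known for the arc index and the stick number; see \cite{KR}, which builds on work of Malyutin and Stupakov. We give a direct argument for petals.

\begin{lem}\label{many}
For large $n$, at least $n^{n/400}$ knots have petal number at most $n$.
\end{lem}

\begin{proof}
\emph{Construction.} In the plane of the side view, take disjoint discs $D_0,\dots,D_r$ centred on the axis $x=0$, and a vertical line far to their right. Join the line to each $\partial D_i$ by a thin band $B_i$, the bands being attached along the line in the order $0,\dots,r$. The band $B_1$ goes directly to $D_1$. For $i\ne1$ we choose two distinct indices $a(i),b(i)\neq i$. The band $B_i$ runs across $D_{a(i)}$ from right to left, then across $D_{b(i)}$ from left to right, and then goes to $D_i$. It avoids the other discs.

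Each band can be drawn without self-crossings so that it meets the axis at most four times. Indeed, two passages suffice unless $D_{a(i)}$ lies between $D_{b(i)}$ and $D_i$. In that case we return to the left half-plane just beyond $D_{b(i)}$ and leave it just beyond $D_{a(i)}$.

The band sum of the line and the circles is the diagram of a long knot, in which $\partial (B_i\cup D_i)$ is traversed in the order of $i$. Make its crossings ascending in $x>0$ and descending in $x<0$. By Lemma~\ref{twopage}, the resulting knot $K$ has at most $10(r+1)+1$ petals. Where two bands cross, one is entirely in front of the other. Where a band runs across a disc, it passes in front of one half of the circle and behind the other half. So $K$ bounds a ribbon disc with $2r$ singularities, and its genus is at most $2r$ \cite{F}.

\emph{Colourings.} Recall the relation for the Alexander module over $\Lambda=\Z[t^{\pm1}]$. On passing behind an oriented arc of colour $\beta$, a colour $\alpha$ becomes $t^{\pm1}\alpha+(1-t^{\pm1})\beta$, the sign depending only on the side from which one arrives. Give the line the colour $0$ and the circle $\partial D_i$ a colour $x_i$, and give the two edges of each band the same colour. Passing behind a band then has no effect.

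All the circles are oriented in the same sense. So we may suppose that the exponent is $+1$ on leaving a disc and $-1$ on entering one. If $a(i),b(i)<i$, the band $B_i$ passes behind the left halves of the two circles. If $a(i),b(i)>i$, it passes behind their right halves. With $w=1-t^{-1}$, the conditions for a colouring are therefore $x_1=0$ and, in these two cases respectively,
\begin{equation}\label{program}
x_i=w\,(x_{b(i)}-x_{a(i)})\qquad\text{and}\qquad x_i=(1-t)(x_{b(i)}-x_{a(i)}).
\end{equation}

Set $x_0=1$, and use the first rule for all $i\ge2$. Let $s=2^{d-1}$. For $e=1,\dots,d$ in turn, we produce all the colours $kw^e$ with $0<|k|\le2^{e-1}$. Each is $w$ times a difference of two earlier colours, and this takes $4s-2$ discs.

Now choose any $k_1,\dots,k_s\in\{1,\dots,s\}$. Starting from $x_0$, use $s$ more discs to apply the operations $x\mapsto w(x-k_jw^d)$ in succession. Then $r+1=5s$ and
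\[
x_r=w^s-w^d\sum_{j=1}^s k_jw^{s+1-j}.
\]
Finally take $a(0)=1$ and $b(0)=r$. The one remaining condition in \eqref{program} is that $g=1-(1-t)x_r$ vanish. So the Alexander module of $K$ maps onto $\Lambda/(g)$, and $g$ divides the Alexander polynomial $\Delta_K$.

\emph{Count.} The $s^s$ choices give distinct polynomials $g$. They satisfy $g(1)=1$ and their exponents lie in $[-2s,1]$, so at most $2s+2$ of them agree up to a unit of $\Lambda$. Since $\Delta_K$ has span at most $4r<20s$ and $\Delta_K(1)=\pm1$, it has at most $2^{20s}$ divisors up to units. Hence at least $s^s/((2s+2)2^{20s})$ knots have at most $50s+1$ petals. Take for $s$ the largest power of two with $50s+1\le n$.
\end{proof}

\section{Nodes and deformations of knot shadows}

\subsection{The nodes}\label{nodes}

From now on we write
\[
M=mp,\qquad Y(t)=\sin Mt,\qquad \chi(u)=\cos(u+\phi),
\]
so that the shadow of \eqref{family} is $(x,y)=(\cos pt,\ Y(t)+\eps\sin(t+\phi))$. For $\eps=0$ it is a Lissajous curve traversed $p$ times. The extrema of $x$ cut it into $p$ rightward and $p$ leftward strands. Over a given abscissa, $Y$ takes one value on all the leftward strands and the opposite value on all the rightward strands.

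Two parameters $s,t$ give the same $x$ if and only if $s-t$ or $s+t$ lies in $\frac{2\pi}p\Z$. As in \cite{SV}, this gives two types of nodes.

\medskip\noindent
\textbf{Type I.} Here $s-t\in\frac{2\pi}p\Z$, and the condition on $y$ is $\sin(s+\phi)=\sin(t+\phi)$. Hence
\[
s,t\in\frac\pi2-\phi+\frac\pi p\Z\subset\frac{\pi}{10p}\Z .
\]
These nodes join strands of the same direction. At such a node, $|x|$ equals $\cos\frac\pi5$ or $\sin\frac\pi5$, and $|Y|=|\sin\frac{m\pi}5|>\frac12$.

\medskip\noindent
\textbf{Type II.} Here $(s,t)=(u+v,u-v)$ with $u\in\frac\pi p\Z$ and $0<v<\pi$. Since $m$ is even, the condition on $y$ is
\begin{equation}\label{typeII}
\sin Mv+\eps\chi(u)\sin v=0 .
\end{equation}
These nodes join strands of opposite directions, and $|Y|<\frac12$ there. The function $\sin Mv/\sin v$ is a polynomial of degree $M-1$ in $\cos v$. At the points $\pi(j+\frac12)/M$, $0\le j<M$, it has modulus at least $1$ and alternating signs. So \eqref{typeII} has exactly $M-1$ roots in $(0,\pi)$, all simple. For each $j=1,\dots,M-1$, one root $v_{u,j}(\eps)$ lies within $\pi/2M$ of $\pi j/M$. Taking $0\le u<\pi$ lists each node once.

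\medskip
The shadow is immersed, since $y'\ne0$ where $x'=0$. At a node of type I we have $x'(s)=x'(t)\ne0$ and $y'(s)\ne y'(t)$. At a node of type II we have $x'(s)=-x'(t)$, which is nonzero because $\chi(u)\ne0$, and $y'(s)\neq-y'(t)$ because the root is simple. So all nodes are transverse. There is no triple point, since the sine takes each value at most twice and the two types have different values of $|Y|$.

The height function $\cos(t+\phi)$ separates the two branches at every node. We call a crossing \emph{standard} if it agrees with this height function, and \emph{reversed} otherwise.

\begin{lem}\label{signs}
Let $q\equiv1 \pmod{20p}$. In $F(p,m,q,\eps)$, all nodes of type I are standard. A node of type II is standard if $\sin qv>0$ and reversed if $\sin qv<0$.
\end{lem}

\begin{proof}
For $t\in\frac{\pi}{10p}\Z$ we have $qt\equiv t\pmod{2\pi}$. This settles type I. For type II it gives $z(s)-z(t)=-2\sin(u+\phi)\sin qv$, where $\sin(u+\phi)\ne0$ and $\sin v>0$.
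\end{proof}

\subsection{Series expansion of the node parameters}

Put $v_0=\pi j/M$, $\lambda=\eps/M$ and $v_{u,j}=v_0+w$. Equation \eqref{typeII} reads
\[
(-1)^j\sin Mw=-\eps\chi(u)\sin(v_0+w),\qquad |Mw|<\pi/2 .
\]
It follows that $Mw=O(\eps)$, and then that
\[
w=-(-1)^j\lambda\chi(u)\sin v_0+\lambda^2\chi(u)^2\sin v_0\cos v_0+O(\eps^3),
\]
with an absolute implied constant. In terms of $\sigma=u+v_0+\phi$ and $\tau=u-v_0+\phi$, this is
\begin{equation}\label{expansion}
v_{u,j}=v_0-(-1)^j\frac\lambda2\,(\sin\sigma-\sin\tau)
+\frac{\lambda^2}8\,(2\sin2v_0+\sin2\sigma-\sin2\tau)+O(\eps^3).
\end{equation}
Each term depends on only one of $\sigma$, $\tau$ and $v_0$. Theorem~\ref{upper} rests on this fact.

\subsection{Knots carried by the shadow}

Lamm \cite{La} proved the analogue of the next statement for Lissajous shadows, with all crossings free. Here we cannot control the nodes of type I.

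\begin{prop}\label{carried}
Let $K$ have bridge number at most $p$. If $m$ is large enough, then for all sufficiently small $\eps$ the knot $K$ has a diagram on the shadow of \eqref{family} in which all nodes of type I are standard.
\end{prop}

\begin{proof}
For small $\eps$, the rightward strands form one thin bundle and the leftward strands form another. The bundles cross in a $p\times p$ grid near each abscissa $\cos(\pi j/m)$, $0<j<m$. The other nodes are those of type I, which lie in $|x|>\frac12$, and those near $x=\pm1$. Make these other nodes standard. In every grid, let the rightward bundle pass over the leftward one.

Away from $x=\pm1$ we can then keep the first bundle above the second, and remove the oscillations $\pm Y$ by sliding the bundles horizontally. Over $|x|\le\frac12$ we get the trivial braid on the points $R_a=(a,1)$ and $L_b=(b,-1)$ of the $(y,z)$-plane, where $1\le a,b\le p$. On its two sides are tangles $T_-$ and $T_+$. They are trivial, because each of their arcs has a single extremum of $x$. Each arc joins a point $R_a$ to a point $L_b$. The tangles do not depend on $m$, since neither the order of the strands within a bundle nor the standard heights depend on $m$.

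Let $P$ be the pure braid group on these $2p$ points. Let $\theta_{ab}\in P$ be the full twist along the segment $R_aL_b$, and let $\mathcal H$ be the subgroup generated by the $\theta_{ab}$. Reversing one node in a grid over $|x|<\frac12$ inserts $\theta_{ab}^{\pm1}$ in the braid. Any pair $(a,b)$ can be chosen, and the sign alternates from one grid to the next. There are about $m/3$ such grids. It therefore suffices to write $K=T_-\,h\,T_+$ with $h\in\mathcal H$.

\emph{Step 1: $K=T_-\,\beta\, T_+$ with $\beta\in P$} (compare \cite[Lemma 2.2]{La}). Any two trivial tangles with $p$ arcs differ by a braid, so $K$ has this form for some braid $\beta$. Both $T_-T_+$ and $T_-\beta T_+$ are connected, so in both cases the two pairings of the endpoints form a single alternating cycle. Hence the permutation of $\beta$ is the product of a permutation preserving the pairing of $T_-$ and one preserving the pairing of $T_+$. Such permutations are realized by braids that fix $T_-$ and $T_+$ respectively. So $\beta$ can be made pure.

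\emph{Step 2.} Let $P_R$ and $P_L$ be the subgroups of $P$ supported in $z>0$ and in $z<0$. We claim that $\mathcal H$ is the kernel of the map $P\to P_R\times P_L$ given by the two sub-braids.

For fixed $a$, the twists $\theta_{a1},\dots,\theta_{ap}$ generate the group of all pushes of $R_a$ along loops in the region $z<1$ punctured at the $L_b$. This group is normalized by $P_L$. So $P_L$ normalizes $\mathcal H$, and by symmetry so does $P_R$. Next, $\mathcal H$, $P_R$ and $P_L$ generate $P$. To see this, forget the points $R_a$ one at a time. The kernel at each stage consists of the pushes of $R_a$ around the remaining points \cite{B}, and it is generated by the $\theta_{ab}$ and by elements of $P_R$. Thus $P=\mathcal H\cdot(P_R\times P_L)$ with $\mathcal H$ normal. Since $\mathcal H$ lies in the kernel, the claim follows.

\emph{Step 3: the stabilizer of $T_+$ in $P$ maps onto $P_R\times P_L$.} Represent $T_+$ by $p$ disjoint arcs in the $(y,z)$-plane, pushed into a half-space. Push $R_a$ along a loop that avoids the other arcs and the second endpoint of its own arc. This changes only the arc through $R_a$. The new tangle is isotopic to the old one, because that arc can be lifted clear of all the others. Every loop in the complement of the other points $R_{a'}$ is homotopic there to a loop of this kind. So the images of these pushes generate $P_R\times1$. The same argument applies to $1\times P_L$.

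By Steps 2 and 3, $\beta$ is the product of some $h\in\mathcal H$ and a braid fixing $T_+$. Hence $K=T_-\,h\,T_+$.
\end{proof}

\section{$\Q$-linear independence of the node parameters}

\subsection{The nodal curve is skew}

Soret and Ville prove the corresponding statement for their shadows by computing a Wronskian. For our shadows a monodromy argument is available.

\begin{prop}\label{skew}
Fix $p$ and $m$. For all but countably many $\eps\in(0,\frac12)$, the numbers $\pi$ and $v_{u,j}(\eps)$, where $0\le u<\pi$ and $0<j<M$, are linearly independent over $\Q$.
\end{prop}

\begin{proof}
The $v_{u,j}$ are analytic in $\eps$, so a rational relation that holds for uncountably many $\eps$ holds identically. Suppose then that $\sum h_{u,j}v_{u,j}(\eps)$ is constant, with the $h_{u,j}$ not all zero.

The $v_{u,j}$ solve $U(\cos v)=-\eps\chi(u)$, where $U$ is the Chebyshev polynomial of the second kind of degree $M-1$. The critical points of $U$ lie in $(-1,1)$, where $|U|<M$, and $U(\pm1)=\pm M$. So the solutions can be continued to complex $\eps$. They branch only when $-\eps\chi(u)$ belongs to a certain finite subset of $[-M,M]$.

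The $p$ numbers $|\chi(u)|$ are nonzero, and they are distinct because $2\phi\notin\frac\pi p\Z$. Choose $(u,j)$ with $h_{u,j}\ne0$ and $|\chi(u)|$ minimal. Move $v_{u,j}$ along a generic path in $\mathbb C$ to a point near $0$, and continue $\eps$ and the other functions accordingly. Then $\eps$ ends near $\eps_*=-M/\chi(u)$.

Let $\eps$ turn once around $\eps_*$. This changes $v_{u,j}$ into $-v_{u,j}$. For $j'\ne j$, the number $\cos v_{u,j'}$ is close to another root of $U=M$. That root is simple and different from $\pm1$, so $v_{u,j'}$ is unchanged. For the other values $u'$ that occur in the relation, $|\eps_*\chi(u')|>M$, so $v_{u',j'}$ is unchanged as well. Subtracting the two relations gives $2h_{u,j}v_{u,j}=0$ identically, which is absurd.
\end{proof}

\subsection{The first two derivatives}

In this subsection and in Subsections~\ref{kron}--\ref{realize}, $p$ is a power of two and $m=4$, so that $M=4p$. Put
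\[
\sigma_i=\frac{\pi i}M+\phi=\frac{\pi(5i+4)}{5M},\qquad 0\le i<2M .
\]
Thus $0<\sigma_i<\pi$ exactly when $i<M$. At the parameter $t=\sigma_i-\phi$ the abscissa is $\cos(\pi i/4)$. The nodes of type II correspond bijectively to the pairs
\[
(i,i'),\qquad 0\le i'<i<2M,\qquad i+i'\equiv0\pmod 8 .
\]
In the notation of \eqref{expansion}, the node $(i,i')$ has $\sigma=\sigma_i$, $\tau=\sigma_{i'}$ and $j=(i-i')/2$. Note that $j\equiv i\pmod4$, and that $i$, $i'$ and $j$ have the same parity.

\begin{lem}\label{cyclo}
Each of the following two families is linearly independent over $\Q$:
\begin{enumerate}
\item[(a)] the numbers $\sin\sigma_i$, $0\le i<M$;
\item[(b)] the numbers $\sin2\sigma_i$, $0\le i<M/2$, together with $2\sin(2\pi j/M)$, $1\le j\le M/4$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\zeta=e^{\pi\ii/M}$ and $\xi=e^{2\phi\ii}$. Since $M$ is a power of two, $1,\zeta,\dots,\zeta^{M-1}$ is a basis of $\Q(\zeta)$. The number $\xi^p$ is a primitive fifth root of unity, so it has degree $4$ over $\Q(\zeta)$. Hence $1,\xi,\xi^2$ are linearly independent over $\Q(\zeta)$.

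A relation in (a) with coefficients $h_i$ gives $\xi\alpha-\bar\alpha=0$, where $\alpha=\sum h_i\zeta^i$. So $\alpha=0$. A relation in (b) with coefficients $h_i,h'_j$ gives $\xi^2\alpha+\xi\beta-\bar\alpha=0$, where
\[
\alpha=\sum h_i\zeta^{2i},\qquad \beta=2\sum h_j'\,(\zeta^{2j}+\zeta^{M-2j}).
\]
So $\alpha=\beta=0$. In both cases all the coefficients vanish.
\end{proof}

\section{Proof of the Theorems}

The main step is the following proposition. It is proved in Subsections~\ref{kron}--\ref{realize}.

\begin{prop}\label{main}
Suppose that $K$ has a strip diagram of width $N$, and let $p\ge6(N+1)$ be a power of two. Then $K$ is isotopic to a curve $F(p,4,q,\eps)$ with $q\le p^{O(p)}$, where the implied constant is absolute.
\end{prop}

\subsection{Kronecker's theorem with a bound}\label{kron}

Put $\delta=1/(10M^2)$. We write $a\approx b$ if $a-b$ is within $\delta/10$ of $2\pi\Z$. The next lemma combines a positive trigonometric kernel with Liouville's inequality. This method is classical; see \cite{GM,FM}.

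\begin{lem}\label{kronecker}
There is an absolute constant $C_0$ such that the following holds for every $T\ge M^{C_0M}$. Let $\omega_1,\dots,\omega_r$ be one of the families of Lemma~\ref{cyclo}, and let $\psi_1,\dots,\psi_r\in\R$. Then every interval of length $T$ contains a number $A$ with $A\omega_i\approx\psi_i$ for all $i$.
\end{lem}

\begin{proof}
Note that $r\le M$. Let $H=(10M)^6$, and let $h\in\Z^r$ be nonzero with all $|h_i|\le H$. Then $2\ii\,(h\cdot\omega)$ is a nonzero algebraic integer in the field of $10M$-th roots of unity, which has degree $4M$. Its conjugates have modulus at most $4MH$ and its norm has modulus at least $1$. Hence $|h\cdot\omega|\ge(4MH)^{-4M}$.

Consider
\[
\Phi(A)=\prod_{i=1}^r\cos^{2H}\frac{A\omega_i-\psi_i}2=\sum_{|h_i|\le H}c_h\,e^{\ii A\,h\cdot\omega}.
\]
We have $\sum|c_h|=1$ and $c_0=\bigl(4^{-H}\binom{2H}H\bigr)^r\ge(2H+1)^{-M}$. So the mean of $\Phi$ over an interval of length $T$ is at least
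\[
(2H+1)^{-M}-\frac{2(4MH)^{4M}}T\ \ge\ \frac12(2H+1)^{-M},
\]
provided that $C_0$ is large. On the other hand, $\cos(a/2)\le e^{-a^2/8}$ for $|a|\le\pi$. So if $A\omega_i\not\approx\psi_i$ for some $i$, then
\[
\Phi(A)\le e^{-H\delta^2/400}=e^{-25M^2}<\tfrac12(2H+1)^{-M}.
\]
This cannot hold on the whole interval.
\end{proof}

\subsection{Choice of the last frequency}

\begin{lem}\label{pattern}
Let $(\rho_0,\dots,\rho_{M-1})$ be a permutation of $0,\dots,M-1$. There are $q\le M^{O(M)}$ and $\eps\in(0,\frac12)$ such that $F(p,4,q,\eps)$ is a knot with the following crossings.
\begin{enumerate}
\item[(i)] The nodes of type I are standard.
\item[(ii)] The node $(i,i')$ is standard if $i\ge M$, or if $i<M$ and $\rho_i>\rho_{i'}$.
\item[(iii)] Suppose that $i<M$, $\rho_i<\rho_{i'}$ and $i-i'\le M/2$. Then the node $(i,i')$ is standard if $i\equiv3\pmod4$, and reversed otherwise.
\end{enumerate}
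\end{lem}

\begin{proof}
For $1\le j\le M/4$, put $\gamma_j=M\delta$ if $j\equiv3\pmod4$, and $\gamma_j=0$ otherwise. Extend this to $0<j<M$ by the rules $\gamma_{M/2-j}=\gamma_j$, $\gamma_{M/2}=0$ and $\gamma_{M-j}=-\gamma_j$. These are the symmetries of $\sin(2\pi j/M)$. Note that $\gamma_j\in\{0,M\delta\}$ for $j<M/2$.

Let $T=M^{C_1M}$, where $C_1\ge C_0$ is a large absolute constant. Lemma~\ref{kronecker} for the family (b) gives $B\in[T,2T]$ such that
\begin{equation}\label{B}
2B\sin\frac{2\pi j}M\approx\gamma_j\quad\text{for all }j,\qquad B\sin2\sigma_i\approx0\quad\text{for all }i .
\end{equation}
Here we used $\sin2\sigma_{i+M/2}=-\sin2\sigma_i$. For the family (a) it gives $A\in[T^4,2T^4]$ such that
\[
-(-1)^iA\sin\sigma_i\approx\frac\pi4-\frac{\sigma_i}2+\delta\rho_i\qquad(0\le i<M).
\]
Define $\Theta_i=\delta\rho_i$ for $i<M$, and $\Theta_i=\sigma_i-\pi-\delta\rho_{i-M}$ for $i\ge M$. Since $\sigma_{i+M}=\sigma_i+\pi$ and $M$ is even, we get
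\begin{equation}\label{A}
\frac{\sigma_i}2-(-1)^iA\sin\sigma_i-\frac\pi4\approx\Theta_i\qquad(0\le i<2M).
\end{equation}

Choose $q\equiv1\pmod{40p}$ within $40p$ of $A^2/2B$. Then $q$ is of order $T^7$, so $q\le M^{O(M)}$. Put $\lambda=2A/q$ and $\eps=M\lambda$. We have
\[
\frac{q\lambda}2=A,\qquad \frac{q\lambda^2}8=B+O(MT^{-6}),\qquad \eps=O(MT^{-3}),\qquad q\eps^3=O(M^3T^{-2}).
\]
In particular $\eps<\frac12$, and (i) follows from Lemma~\ref{signs}.

Multiply \eqref{expansion} by $q$, and note that $qv_0\equiv v_0=(\sigma_i-\sigma_{i'})/2\pmod{2\pi}$. We use \eqref{A} twice and \eqref{B} three times, for a total error of at most $\delta/2$. The other errors add up to less than $\delta/2$ if $C_1$ is large. So at the node $(i,i')$,
\begin{equation}\label{phase}
qv\equiv\Theta_i-\Theta_{i'}+\gamma_j+e\pmod{2\pi},\qquad |e|<\delta .
\end{equation}

Suppose that $i\ge M$. The right side of \eqref{phase} is within $3M\delta<\pi/5M$ of $\sigma_i-\pi$ if $i'<M$, and of $\sigma_i-\sigma_{i'}$ if $i'\ge M$. Both numbers lie in $[\pi/5M,\ \pi-\pi/5M]$. Hence $\sin qv>0$.

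Suppose that $i<M$. Then $j<M/2$, and the right side of \eqref{phase} is the small number $\delta(\rho_i-\rho_{i'})+\gamma_j+e$. It is positive if $\gamma_j=M\delta$, and it has the sign of $\rho_i-\rho_{i'}$ if $\gamma_j=0$. Since $j\equiv i\pmod4$, Lemma~\ref{signs} gives (ii) and (iii).
\end{proof}

\subsection{Realization of a strip diagram}\label{realize}

We now prove Proposition~\ref{main}. Let $D$ be the given strip diagram. We parametrize the curve by $\sigma=t+\phi$, so that $y=Y+\eps\sin\sigma$ and the standard height is $\cos\sigma$. Put $\kappa=1/\sqrt2$.

Since $p\ge6(N+1)$, there is a closed interval $I\subset[\pi/6,\pi/2]$ of length $2\pi N/p$ that starts at a point where $x=-1$. It consists of $2N$ strands, alternately rightward and leftward. We call them \emph{active}, and we match them in order with the $2N$ strands of $D$. On $I$, the function $\sin\sigma$ increases and takes its values in $[\frac12,1]$.

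\medskip\noindent
\emph{Step 1: the crossings.} Each active strand contains one point $\sigma_i$ over each of the abscissae $-\kappa$, $0$ and $\kappa$. We associate these abscissae with the left edge, the middle line and the right edge of the strip of $D$. For each of them, let $\rho$ permute the $2N$ corresponding indices among themselves, so that a larger $\rho_i$ means a lower strand of $D$ on the associated line. Let $\rho$ fix all other indices. Take $q$ and $\eps$ from Lemma~\ref{pattern}.

If a node $(i,i')$ has $i<M$ and $\rho_i<\rho_{i'}$, then it joins two active strands near $x=0$ or $x=\pm\kappa$. In that case $i-i'\le M/3$, so (iii) applies.

Consider any node between two active strands. It is of type II, since $\sin\sigma$ is injective on $I$. Let $\sigma>\sigma'$ be its parameters. On the later strand we have
\begin{equation}\label{active}
Y=-\frac\eps2(\sin\sigma-\sin\sigma')\in\Bigl(-\frac\eps4,\,0\Bigr).
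\end{equation}
Now $Y=\sin4pt$ decreases through $0$ whenever a strand passes $x=\pm\kappa$. So near these abscissae, the later strand reaches the node just after passing $x=\pm\kappa$. It is moving towards $x=0$ if $i\equiv1,5\pmod8$, and away from $x=0$ if $i\equiv3,7\pmod 8$. Hence the node lies in $|x|<\kappa$ if $i\equiv1\pmod4$, and in $|x|>\kappa$ if $i\equiv3\pmod4$.

A standard crossing between active strands has the later strand below. Lemma~\ref{pattern} therefore describes $F(p,4,q,\eps)$ as follows.
\begin{itemize}
\item[$(*)$] At a node between two active strands in $|x|<\kappa$, the heights are ordered as in $D$ on the associated line. All other nodes are standard.
\end{itemize}

\noindent
\emph{Step 2: another height function with the same crossings.} Recall that $|Y|$ depends only on $x$. For $b\in\{-\kappa,0,\kappa\}$, let $W_b\supset W_b'$ be the intervals around $b$ on which $|Y|\le\eps/3$ and $|Y|\le\eps/4$ respectively. By \eqref{active}, the nodes between active strands in $|x|<\kappa$ lie over the $W'_b$.

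At $x=\pm\kappa$ we have $Y=0$, so a later active strand has a larger $y$. Choose $\kappa'<\kappa$ in the interior of $W'_\kappa$, so close to $\kappa$ that this remains true for $\kappa'\le|x|\le\kappa$.

Let $J=\cos I$. We define a continuous function $Z$, equal to $\cos\sigma$ except on the active strands over the intervals $W_b\cap\{|x|<\kappa\}$. There we let $Z$ take its values in $J$. Over $W'_b\cap\{|x|\le\kappa'\}$, we require $Z$ to be constant on each active strand, with the strands ordered as in $D$ on the line associated with $b$. Elsewhere we interpolate generically.

The parameters whose standard height lies in $J$ are those of $I$ and $-I$. Over the intervals $W_b$ we have
\begin{equation}\label{separate}
y\ge\frac\eps2-\frac\eps3>0\ \text{ on } I,\qquad y\le\frac\eps3-\frac\eps2<0\ \text{ on } -I .
\end{equation}
So a modified point never forms a node with a point of $-I$. Its nodes with other inactive points remain standard, because these points have heights outside $J$. At the nodes between active strands, $(*)$ holds by construction. Hence $\Gamma=(x,y,Z)$ satisfies $(*)$, and $\Gamma$ is isotopic to $F(p,4,q,\eps)$.

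\medskip\noindent
\emph{Step 3: the side view of $\Gamma$.} The arc $-\pi\le\sigma\le0$ is monotone in $Z$, so it has no self-crossing. We claim that it passes behind the arc $0\le\sigma\le\pi$ at every crossing. At a modified point this follows from \eqref{separate}. At any other crossing the two parameters are $\sigma\in(0,\pi)$ and $-\sigma$, so the values $t,t'$ of the original parameter satisfy $pt+pt'=-2\pi/5$. Since $\cos pt=\cos pt'$, this forces $pt\equiv pt'\pmod{2\pi}$. The two values of $Y$ are then equal, and the values of $y$ differ by $2\eps\sin\sigma>0$. This proves the claim.

We can therefore replace the arc $-\pi\le\sigma\le0$ by an arc through infinity. The parts of $[0,\pi]$ before and after $I$ are monotone in $Z$ and have heights outside $J$. They take part in no remaining crossing, and we replace them by vertical rays at $x=-1$. What is left is a long knot formed by the active strands.

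Its crossings in $|x|\ge\kappa'$ are ascending by the choice of $\kappa'$, since there are none in $|x|\ge\kappa$. Crossings between strands of the same direction are ascending too, since such strands have the same $Y$.

Finally, a crossing between strands of opposite directions in $|x|<\kappa'$ can occur only where $|Y|>\eps/4$. The two values of $Y$ then differ by more than $\eps/2$, which exceeds the difference of the terms $\eps\sin\sigma$. So the strand with $Y>0$ is in front. On a leftward strand, $Y=\sin(4\arccos x)$ is positive for $-\kappa<x<0$ and negative for $0<x<\kappa$.

Thus we have a strip diagram for the strip $|x|\le\kappa'$. Its vertical orders on the two edges and on the middle line are those of $D$, so it represents $K$. This proves Proposition~\ref{main}. \hfill\qed

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{upper}]
Write $n=2k+1$. By Lemma~\ref{strip}, the knot has a strip diagram of width $3k$. Choose a power of two $p$ with $6(3k+1)\le p<12(3k+1)$. Then $p\le18n$, and Proposition~\ref{main} gives $q\le n^{O(n)}$. The last assertion follows from $n\le2c-1$ \cite{EHLN}, after enlarging $C$.
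\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
By Lemma~\ref{few}, frequencies at most $Q$ produce at most $Q^{O_\ell(1)}$ knot types. By Lemma~\ref{many}, at least $n^{n/400}$ knots have at most $n$ petals when $n$ is large. By \cite{ES}, at least $(2^{c-2}-1)/3$ knots have crossing number $c$ when $c\ge4$. Comparing these counts proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bridge}]
The function $\cos pt$ has $p$ maxima, so the condition is necessary. Conversely, let $p$ be at least the bridge number of $K$. Choose $m$ as in Proposition~\ref{carried}, and then a small $\eps$ that satisfies Proposition~\ref{skew}. By Kronecker's theorem \cite[Theorem 442]{HW}, the vectors $(qv_{u,j})_{u,j}$, for positive integers $q\equiv1\pmod{20p}$, are dense modulo $2\pi$. We can therefore prescribe all the signs of the numbers $\sin qv_{u,j}$. By Lemma~\ref{signs}, some $F(p,m,q,\eps)$ has the diagram given by Proposition~\ref{carried}.
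\end{proof}

\end{document}
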